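\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An Edge-Universal Graph Whose Size Meets the Counting Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Valiant's universal circuits of 1976 are built from \emph{edge-universal graphs}: fixed networks of $2\times 2$ switches into which every $n$-node acyclic graph of fan-in and fan-out $\rho$ can be embedded. How many switches does such a network need? Counting gives a lower bound of about $\rho n\log_2 n$. The best known construction uses $1.5\rho n\log_2 n$, and is nearly optimal within its recursive framework. We show that the true answer is $(\rho+o(1))n\log_2 n$ for every fixed $\rho$. The main device is a high-girth network whose switches can serve either as a sorter or as a bank of delay lines. As an application, we obtain a universal circuit with $(4+o(1))g\log_2 g$ gates in total, XOR gates included, for circuits with $g$ gates of fan-in and fan-out two and $o(g)$ inputs and outputs. The previous constant was $12$.
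\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

A \emph{universal circuit} is a single circuit that can be programmed, through extra input bits, to imitate any circuit of a given size. Valiant~\cite{valiant} showed that size $O(n\log n)$ suffices to imitate size $n$, which is optimal up to a constant factor. That factor has since received a good deal of attention, because evaluating a universal circuit securely is a standard way to compute a function while keeping the function secret~\cite{ks,kiss}.

Almost none of a universal circuit is spent on imitating gates. The expense lies in the wiring, since any gate may need the output of any earlier gate. If all the values were available at once, a permutation network could deliver $n$ of them with about $n\log n$ switches, which is optimal. (All logarithms written $\log$ are to base 2.) But the values appear one at a time, and each must arrive before the gate that needs it can produce the next. Previous switching networks pay a constant factor for this causality. We show that it costs asymptotically nothing.

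\subsection{Switching Networks}

Because we care about a leading constant, we need to fix the model exactly. A \emph{switch} is a node with at most two incoming and two outgoing wires. A \emph{network} is an acyclic arrangement of switches with some dangling input and output wires. Paths are \emph{disjoint} if they share no wire. Letting a wire feed two places, or be fed from two places, costs one switch.

Let $\Gamma_\rho(n)$ be the set of directed multigraphs on $\{0,\dots,n-1\}$ in which every edge $(i,j)$ has $i<j$, and all in-degrees and out-degrees are at most $\rho$. An \emph{edge-universal graph} for $\Gamma_\rho(n)$ is an acyclic graph made of switches and of $n$ \emph{poles} $p_0,\dots,p_{n-1}$, each pole having in-degree and out-degree at most $\rho$. For every $G\in\Gamma_\rho(n)$ it must contain disjoint paths, one from $p_i$ to $p_j$ for each edge $(i,j)$ of $G$, with no pole in their interiors. We write $U_\rho(n)$ for the least number of switches in such a graph.

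\subsection{The Size of Edge-Universal Graphs}\label{sec:size}

The most studied case is $\rho=2$. Omitting lower-order terms, its history is as follows.

\begin{center}
\begin{tabular}{||l c||}
\hline
Construction & Switches \\
\hline\hline
Valiant, 2-way recursion~\cite{valiant} & $5\,n\log n$\\
Valiant, 4-way recursion~\cite{valiant} & $4.75\,n\log n$\\
Zhao, Yu, Zhang and Liu~\cite{zhao} & $4.5\,n\log n$\\
Liu, Yu, Zhao, Zhang, Liu and Hu~\cite{liu} & $3\,n\log n$\\
This paper & $2\,n\log n$\\
\hline
\end{tabular}
\end{center}

The last line cannot be improved.

\begin{theorem}\label{thm:main}
For every fixed $\rho\ge 1$, we have $U_\rho(n)=(\rho+o(1))\,n\log n$.
\end{theorem}

The lower bound is the usual counting argument, which goes back to Shannon~\cite{shannon}. An embedded graph is determined by whether each switch is straight or crossed, together with the set of wires used out of the poles. Hence $2^{U_\rho(n)+\rho n}\ge|\Gamma_\rho(n)|$. Now cut the nodes into consecutive layers of size $w=\lfloor n/\log n\rfloor$, and place $\rho$ perfect matchings between each full layer and the next. There are $(w!)^{\rho(\lfloor n/w\rfloor-1)}$ choices, and each graph arises at most $\rho^{\rho n}$ times. So $\log|\Gamma_\rho(n)|\ge(\rho-o(1))n\log n$. Our contribution is the upper bound.

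\subsection{Reuse}

An edge-universal graph has two jobs. It must \emph{sort} values among many destinations, and it must \emph{delay} them by amounts ranging over $\log n$ scales. Each job, done on its own, costs a constant times $n\log n$ switches. The counting bound leaves no room to pay for both, so the same switches must do both. We use three ideas to arrange this.

The first is that sorting needs very little structure. We show that any layered network of a certain small gadget sorts at the information-theoretic rate, up to a few errors, provided that it has no short cycles. This leaves us free to choose how far forward in time each of its wires reaches.

The second is to give those wires harmonically distributed lengths, and to delay a value by sending it along just two of them. For $\rho=1$, the number of wires this requires turns out to be $(1+o(1))n\log n$, exactly the number that the sorters supply.

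The third is \emph{pooling}. A sorter whose wires are being used as delay lines can't sort, and needs a substitute. But each value is delayed at only one scale, so at a typical moment few scales need help. One small pool of spare hardware can serve them all.

\subsection{Construction Overview}

A \emph{router} on $n$ terminals is a network with inputs $a_0,\dots,a_{n-1}$ and outputs $b_0,\dots,b_{n-1}$ that has two properties. First, there is no path from $a_i$ to $b_j$ unless $i<j$. Second, given any set of \emph{requests} $(i,j)$ with $i<j$, no two having the same $i$ or the same $j$, there are disjoint paths joining $a_i$ to $b_j$ for all the requests.

\begin{theorem}\label{thm:router}
There are routers on $n$ terminals with $(1+o(1))\,n\log n$ switches.
\end{theorem}

This implies Theorem~\ref{thm:main}, as in~\cite{valiant}. By K\H{o}nig's edge-coloring theorem, the edges of any $G\in\Gamma_\rho(n)$ split into $\rho$ sets of requests. Take $\rho$ routers, and attach $b_i$ and $a_i$ of each to the pole $p_i$. The first property keeps the result acyclic.

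We prove Theorem~\ref{thm:router} in Sections~\ref{sec:match}--\ref{sec:layout}, using the following known facts.

\begin{enumerate}
\item[(F1)] There is a \emph{superconcentrator} with $a$ inputs, $b$ outputs and $O(a+b)$ switches. It joins any set of inputs to any equally large set of outputs by disjoint paths, in an order that we don't get to choose~\cite{pippenger}.
\item[(F2)] There is a \emph{permutation network} with $O(m\log m)$ switches that realizes every bijection from its $m$ inputs to its $m$ outputs~\cite{waksman}.
\item[(F3)] There is a router on $m$ terminals with $O(m\log m)$ switches~\cite{valiant}.
\item[(F4)] Let $Y$ be a function of independent uniformly random permutations of total size $m$, which changes by at most $c$ under any one transposition. Then $\Pr[Y>\mathbb{E}Y+\theta]\le e^{-\theta^2/(2c^2m)}$~\cite{mcdiarmid}.
\item[(F5)] If $A\subseteq\{1,\dots,K\}^M$ has density at least $e^{-\eps^2M/2}$, then the points at Hamming distance more than $\eps M$ from $A$ have density at most $e^{-\eps^2M/2}$. This is the bounded differences inequality~\cite{mcdiarmid}, applied to the distance from $A$.
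\end{enumerate}

\section{Related Work}

Valiant's recursion groups the poles into small blocks and connects the blocks through smaller edge-universal graphs. Kiss and Schneider~\cite{kiss} implemented it. Zhao et al.~\cite{zhao} improved the block, and proved a lower bound of $3.64\,n\log n$ for Valiant's framework. The closest work to ours is that of Liu et al.~\cite{liu}, who relaxed the framework, reached $3\,n\log n$, and proved a lower bound of $2.95\,n\log n$ for the relaxed version. Disser et al.~\cite{disser} used their construction for gates with $\rho$ inputs, at a cost of $1.5\rho n\log n$. Neither lower bound applies to general edge-universal graphs, and our network belongs to neither framework.

Several of our steps adapt familiar ideas. Routing through a random intermediate point is due to Valiant and Brebner~\cite{vb}, and harmonic link lengths appear in Kleinberg's small-world networks~\cite{kleinberg}. Lemma~\ref{lem:crude} uses the packing behind Walker's alias method~\cite{walker}. The squaring step in Lemma~\ref{lem:sort} is the random-translate argument of Erd\H{o}s and R\'enyi~\cite{er}. Section~\ref{sec:uc} exploits the fact that a good ordering of the nodes makes one pointer per node unnecessary, which Ben-Amram and Petersen~\cite{bp} used to compress Turing machines.

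\section{A Universal Circuit with $(4+o(1))g\log g$ Gates}\label{sec:uc}

We give the application first. Consider circuits with $u$ inputs, $v$ outputs and at most $g$ gates. Each gate computes any function of one or two arguments, and each input or gate feeds at most two places. This is the usual normal form for universal circuits; larger fan-out is handled by copy gates, which count toward $g$.

\begin{theorem}\label{thm:uc}
If $u+v=o(g)$, there is a universal circuit for this class made of $(1+o(1))g\log g$ switches and $O(g)$ programmable gates. In particular, there is one with $(4+o(1))g\log g$ two-input gates in total.
\end{theorem}

The second statement follows from the first because a switch takes one AND gate and three XOR gates~\cite{ks}. By the same conversion, the construction of~\cite{liu} has about $12\,g\log g$ gates.

Theorem~\ref{thm:main} alone would give twice the claimed number of switches. We save the remaining factor by reordering the gates, which a universal circuit is free to do.

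\subsection{Clustering the Gates}

\begin{lemma}\label{lem:cluster}
For every $L\ge1$, the gates have a topological order that can be cut into at most $2u+2g/L$ consecutive \emph{clusters}, each connected and of size at most $3L$.
\end{lemma}

\begin{proof}
We place the gates one at a time. An unplaced gate is \emph{ready} if all gates feeding it have been placed. The \emph{territory} of a ready gate $c$ is the set of unplaced gates whose only ready ancestor is $c$, including $c$ itself. A territory can't shrink while $c$ remains unplaced. It can be placed all at once, and doing so leaves no new ready gate. Call it \emph{large} if it has at least $L$ gates.

To form a cluster, pick a ready gate and place it. At most two gates become ready. As long as one of these has a territory that isn't large, place that territory. If exactly one of the new ready gates remains and the cluster has fewer than $L$ gates, repeat with that gate. Otherwise close the cluster. It is connected and has at most $3L$ gates.

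Each cluster leaves at most two new ready gates, which have large territories and later start clusters of their own. This arranges the clusters in a forest. There are at most $2u$ roots, one for each gate that was ready initially. A cluster with one child has at least $L$ gates. So does a childless cluster that isn't a root, because it has placed the entire territory of its first gate. There are at most $g/L$ clusters of these two kinds, and the clusters with two children are no more numerous than those of the second kind.
\end{proof}

\subsection{Assembling the Circuit}

\begin{proof}[Proof of Theorem~\ref{thm:uc}]
Take $L=\lceil\log^{1/3}g\rceil$ and $R=L^2$. A cluster of $k$ gates has at least $k-1$ internal edges, so at most $k+1$ edges enter it and at most $k+1$ leave it. Give it weight $k+1$. The total weight is at most $(1+o(1))g$. Pack consecutive clusters greedily into \emph{groups} of weight at most $R$. The number of groups is at most some $P=(1+o(1))g/R$ that doesn't depend on the circuit.

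Each group is evaluated by a \emph{station} with $R$ programmable gates, $2R$ inputs and $2R$ outputs. Each gate argument and each output can select any earlier signal of the station. This takes $O(R^2)$ switches per station, and $o(g\log g)$ in all. Each station is joined to the next by $R$ direct wires.

All other edges go through one router. Its first $2u$ terminals receive the inputs of the circuit, twice each. Then come $P+1$ segments of $R$ terminals; station $\beta$ reads the router's outputs in segment $\beta$ and drives its inputs in segment $\beta+1$. The last $v$ terminals supply the outputs of the circuit. The result is acyclic, and every edge that isn't inside a group or between adjacent groups is a forward request. The router has $(1+o(1))g$ terminals, so Theorem~\ref{thm:router} finishes the proof.
\end{proof}

This switch count is optimal among constructions that embed the circuit's graph using switches and $O(g)$ programmable gates. Indeed, the layered graphs of Section~\ref{sec:size}, with $\rho=2$, include $g^{(2-o(1))g}/g!=g^{(1-o(1))g}$ isomorphism types.

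\section{Matchers}\label{sec:match}

Suppose that some inputs and some outputs of a network are colored with $k$ colors, each color appearing equally often on the two sides. We call the colored inputs \emph{items}. The network is a \emph{$k$-matcher} if it can always join each item to an output of its own color by disjoint paths. Its \emph{width} is its number of inputs, which is also its number of outputs. Placing $k$ superconcentrators in parallel gives a $k$-matcher of width $m$ with $O(km)$ switches. We also need a better dependence on $k$.

\begin{lemma}\label{lem:crude}
If $K=2^t$ divides $m$, there is a $K$-matcher of width $m$ with $O(tm)$ switches.
\end{lemma}

\begin{proof}
Give all uncolored wires the first color, and pair each input with an output of its color. The pairs can be packed into $K$ bins of size $m/K$ with at most two colors in each. To see this, fill one bin with all of the rarest color and part of the commonest other color, and apply induction to the remaining $K-1$ colors and bins.

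Distribute the inputs to their bins through a binary tree of depth $t$. A node at depth $j$ has $m/2^j$ wires, fed from its parent by a superconcentrator. Collect the outputs from their bins through a mirror-image tree. Inside each bin, use a $2$-matcher. Every depth costs $O(m)$ switches.
\end{proof}

If at most $m'$ of $m$ inputs are items, we can use a matcher of width $m'$ between two superconcentrators. We first set the superconcentrators, and let them induce the colors for the matcher. We call this a \emph{repair network} of capacity $m'$. Placed in parallel with another network, it finishes any matching that the other leaves at most $m'$ items short.

Our last matcher borrows most of its hardware. A \emph{socket} is a gap in a network, with $r$ wires leading in and $r$ leading out. It is \emph{filled} if a permutation network has been connected across it. No path can cross an unfilled socket.

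\begin{lemma}\label{lem:lazy}
For every $k$ there is an $r$ such that, for all large multiples $m$ of $r$, there is a network of width $m$ with $O(m)$ switches and three successive stages of $m/r$ sockets, with the following properties. The implied constant is absolute.
\begin{enumerate}
\item[(a)] It is a $k$-matcher whenever at most $m/(kr)$ sockets are unfilled.
\item[(b)] With no sockets filled, it can still match up to $2m/k$ items of $k$ colors.
\end{enumerate}
\end{lemma}

We call this network a \emph{lazy matcher}.

\begin{proof}
Put the three stages in parallel with a repair network of capacity $\lceil 2m/k\rceil$, built from $k$ parallel superconcentrators. This costs $O(m)$ and gives (b).

For (a), give the uncolored wires an extra color, and suppose for now that all sockets are filled. Let each first-stage socket sort its wires by color. At most $(r+1)^{(k+1)m/r}$ colorings can result. Fix one, with color frequencies $\mu_c$, and wire the first stage to the second by a random bijection. Let $X_{s,c}$ count the wires of color $c$ entering the middle socket $s$, and put $Y=\sum_{s,c}|X_{s,c}-r\mu_c|$.

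Each $X_{s,c}$ is hypergeometric, with mean $r\mu_c$ and variance at most $r$. So $\mathbb{E}Y\le(k+1)m/\sqrt r\le m/(2k)$ for large $r$. A transposition changes $Y$ by at most 4, and (F4) gives $\Pr[Y>m/k]\le e^{-m/(128k^2)}$. For large $r$, a union bound yields one wiring with $Y\le m/k$ for all sorted colorings. Use its mirror image between the second and third stages.

The middle sockets can now match all but $m/k$ items. The unfilled sockets cut at most $m/k$ further paths, and the repair network handles what is left.
\end{proof}

\section{Meshes}\label{sec:mesh}

From now on we fix an integer $q\ge3$, then an integer $t$ that is large in terms of $q$, and finally let $n$ be large in terms of both. Constants in $O(\cdot)$ are absolute. We set
\[
\eps=1/q,\qquad K=2^t,\qquad D=tK,\qquad T=\lceil(1+3\eps)t\rceil,\qquad h=4q^2t .
\]

A \emph{comb} is a row of $q-1$ switches, each joined to the next by one wire, and each having two inputs and two outputs. It has $q$ inputs and $q$ outputs in all, which we call its \emph{ports}. A run of $j<q-1$ consecutive switches can carry at most $j$ disjoint paths that avoid the other switches, since one of its $j+1$ inputs or $j+1$ outputs leads to another switch. It follows that
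\begin{equation}\label{eq:comb}
\text{$i$ disjoint paths through a comb visit at least $\min(i,q-1)\ge(1-\eps)i$ switches.}
\end{equation}

A \emph{mesh} of width $M$ has $T$ layers of $M/q$ combs. The outputs of each layer are joined bijectively to the inputs of the next by wires called \emph{links}. A mesh is \emph{sparse} if the undirected multigraph of combs and links has no cycle of length $2hT$ or less. A coloring with $K$ colors is \emph{balanced} if it uses all of them equally often.

\begin{lemma}\label{lem:sort}
Take any sparse mesh whose width $M$ is a sufficiently large multiple of $K$. There is a balanced coloring $\psi$ of its outputs, and a \emph{front end} with $M$ inputs and $O(M\log h)$ switches to be placed before it, with the following property. For every balanced coloring of the inputs of the front end, there are $M$ disjoint paths to the outputs of the mesh, all but $2\eps M$ of which join equal colors.
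\end{lemma}

\begin{proof}
Set all switches of the mesh at random, twice and independently. This gives bijections $\sigma,\sigma'$ from inputs to outputs. Let $c$ be the number of cycles of $\sigma^{-1}\sigma'$. We claim that
\begin{equation}\label{eq:cycles}
\mathbb{E}K^{c}\le e^{\eps^2M/2}.
\end{equation}
Cycles longer than $h$ contribute a factor of at most $K^{M/h}\le e^{\eps^2M/4}$.

For the short cycles, fix the first setting. Call two inputs adjacent if their $\sigma$-paths share a switch, so that each input has at most $qT$ neighbors. Suppose that $S$ is the set of inputs in a cycle, with $|S|\le h$. The $\sigma$-paths and $\sigma'$-paths from $S$ form a connected graph that visits at most $2hT$ combs. By sparseness, it is a tree. The two path systems have the same inputs and the same outputs. In a tree, the number of paths on a wire is the number of inputs minus the number of outputs on its tail side, so the two systems use the same wires.

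This has two consequences. First, $S$ is connected under adjacency. Second, the tree has $2|S|$ leaves, so exactly $|S|-1$ of its switches carry two paths. Given $S$, there are therefore at most $2^{|S|}$ possibilities for its $\sigma'$-paths.

By~\eqref{eq:comb}, prescribing $j$ disjoint paths fixes the settings of at least $(1-\eps)Tj\ge(1+\eps)tj$ switches. So any given disjoint sets $S_1,S_2,\dots$ of total size $j$ are all short cycles with probability at most $p^j$, where $p=2K^{-1-\eps}$. There are at most $M(qT)^{2j}$ connected sets of size $j$. If $c'$ is the number of short cycles, then $K^{c'}$ is the sum of $(K-1)^{|F|}$ over all families $F$ of short cycles. Hence
\[
\mathbb{E}K^{c'}\le\prod_{S\text{ connected}}\bigl(1+Kp^{|S|}\bigr)\le\exp\Bigl(MK\sum_{j\ge1}(q^2T^2p)^j\Bigr)\le e^{\eps^2M/4},
\]
because $Kq^2T^2p\to0$ as $t\to\infty$. This proves~\eqref{eq:cycles}.

A uniformly random coloring $\psi_0$ of the outputs satisfies $\psi_0\sigma=\psi_0\sigma'$ with probability $\mathbb{E}K^{c-M}$. So for some fixed $\psi_0$, the random coloring $\psi_0\sigma$ has collision probability at most $e^{\eps^2M/2}K^{-M}$. Its support $A$ then has density at least $e^{-\eps^2M/2}$. Call a balanced input coloring \emph{bad} if it can't be routed to $\psi_0$ with at most $\eps M$ mismatches. Balanced colorings have density at least $(M+1)^{-K}$. By (F5), the fraction of them that are bad is at most $(M+1)^Ke^{-\eps^2M/2}\le e^{-\eps^2M/4}$.

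Now put a stage of $2M$ switches in front, which applies either the identity or a fixed permutation $\pi$. A coloring remains bad only if both it and its image under $\pi$ were bad. For random $\pi$, the expected fraction of such colorings is the square of the old fraction, so some $\pi$ does at least this well. After $\lceil\log h\rceil$ stages the bad fraction is at most $e^{-tM}<K^{-M}$, which means that it is zero.

Finally, since balanced colorings can be routed to $\psi_0$ with $\eps M$ mismatches, $\psi_0$ is within distance $\eps M$ of a balanced coloring. Take that coloring as $\psi$.
\end{proof}

Lemma~\ref{lem:sort} asks nothing of the wiring except sparseness, and we now use this freedom. Give each link a \emph{length} in $\{1,\dots,D\}$, and let
\[
\nu(\lambda)=\frac1{\lambda H},\qquad\text{where } H=\sum_{\lambda=1}^D\frac1\lambda .
\]
A mesh is \emph{harmonic} if, for a uniformly random comb in any given layer, the lengths of the links at its ports are independent with distribution $\nu$. A harmonic mesh of width $N$ has exactly $(T-1)N\nu(\lambda)$ links of length $\lambda$.

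\begin{lemma}\label{lem:harmonic}
There is an $N_0$, depending only on $q$ and $t$, such that every multiple of $N_0$ is the width of a sparse harmonic mesh.
\end{lemma}

\begin{proof}
Since $\nu$ is rational, we can label the ports of a finite set of combs so that the $2q$-tuples of labels have exactly the product distribution. Use this set in each layer, and join outputs to inputs with equal labels. This mesh is harmonic.

To make it sparse, pass to a covering graph. Free groups are residually finite, so there is a finite group $G$, with one generator $g_e$ per link $e$, in which no nonempty reduced word of length at most $2hT$ is trivial. Make $|G|$ copies of each comb, and let the copies of $e$ run from copy $x$ to copy $xg_e$. The result is sparse and harmonic, and so are disjoint unions of it.
\end{proof}

\section{Layout and Routing}\label{sec:layout}

We now build a router with $(1+O(\eps))n\log n$ switches. Since $\eps$ is arbitrarily small, this proves Theorem~\ref{thm:router}.

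\subsection{Concept}

We lay the router out along a time axis, with $a_i$ and $b_i$ at time $i+\frac12$. At \emph{level} $\ell$ we write $W=K^\ell$. \emph{Block} $y$ of that level is the interval $[yW,(y+1)W)$, and \emph{boundary} $y$ is its left endpoint. Let $\ell_0$ be the least level with $K^{\ell_0}\ge\log^2n$, and let $s$ be the greatest with $tK^s\le n$. Round $n$ up to a multiple of $K^s$. This costs a factor of at most $1+1/t$, and leaves at most $D$ blocks at level $s$. Any part described below that would reach outside $[0,n]$ is omitted, and is never needed.

The \emph{level of a request} $(i,j)$ is the greatest $\ell\in\{\ell_0+1,\dots,s\}$ at which the block of $j$ comes at least $t$ blocks after the block of $i$. By maximality, it comes at most $D$ blocks after. If there is no such level, then $j-i<w$, where $w=tK^{\ell_0+1}$. We serve these short requests separately, with a router from (F3) on each interval $[\beta w,(\beta+2)w)\cap[0,n)$.

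At each level from $\ell_0+1$ to $s$, every block $y$ has a \emph{bus} of $W$ wires, located at boundary $y-2$. It carries the requests of that level or higher that are destined for the block. There are at most $W$ of these. The buses of level $\ell_0+1$ feed the outputs $b_j$ of their blocks through permutation networks. The rest of the router has three components:

\begin{enumerate}
\item The \emph{exchanges} carry each request from its input to its destination's bus at its own level.
\item The \emph{sorters} distribute the contents of each bus among the buses of its $K$ sub-blocks.
\item The \emph{pool} fills the sockets of the lazy matchers used by the other two.
\end{enumerate}

All our lazy matchers have $k=D+1$, and hence the same $r$. We round their widths up to multiples of $r$ and leave surplus wires unused. Each lies in the interior of some block. Its three stages of sockets are spread evenly over the integer times inside the three thirds of that block.

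\subsection{The Exchanges}

At each level $\ell_0\le\ell\le s$, let $N$ be the least multiple of $N_0$ with $N\ge W$, and take a sparse harmonic mesh of width $N$. Put a copy of all its combs at every boundary. A link of length $\lambda$ now runs from its first comb at boundary $y$ to its second comb at boundary $y+\lambda-1$, for every $y$.

With two more switches, we give each comb an \emph{entrance}, merged into an input of its first switch, and an \emph{exit}, branched off an output of its last switch. Any output of the comb can be reached from the entrance, and the exit can be reached from any input.

For $\ell>\ell_0$, block $y$ contains a lazy matcher called \emph{exchange} $y$. It is connected as follows.

\begin{itemize}
\item It is fed by the inputs $a_i$ of block $y-1$, and by the exits at boundary $y$.
\item It feeds the entrances at boundary $y+1$, and the bus of block $y+3$.
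\item It sends a \emph{cable} of $\lfloor W/D^2\rfloor$ wires to each of the next $D$ exchanges.
\end{itemize}

We give it width $2W+TN/q$, rounded up, which is $O(\eps tW)$. Notice that a link of length $\lambda$, together with its two combs, leads from exchange $y$ to exchange $y+\lambda$.

The \emph{flow} $(x,z)$ is the set of level-$\ell$ requests from block $x-1$ to block $z+3$. It must travel from exchange $x$ to exchange $z$, and its \emph{span} $d=z-x$ lies between $t-4$ and $D$. The flows leaving any one exchange have total size at most $W$, and so do the flows ending at it. A flow is \emph{light} if it fits in its cable, and \emph{heavy} otherwise. An \emph{itinerary} for the flow is a pair of links, leading from exchange $x$ to some exchange $y$ and from there to exchange $z$.

\begin{lemma}\label{lem:delay}
At each level, every heavy flow can be given as many itineraries as it has requests, so that no comb is used twice.
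\end{lemma}

\begin{proof}
Let $Z_d=\sum_{a=1}^{d-1}1/\max(a,d-a)$. This is a Riemann sum that tends to $2\ln2$. Let $Z$ be the least $Z_d$ with $t-4\le d\le D$. For each heavy flow of size $f$ and span $d$, and each $0<a<d$, create
\[
\left\lceil\frac{(1+\eps)f}{Z_d\max(a,d-a)}\right\rceil
\]
\emph{candidates}. Each has two \emph{legs}, of lengths $a$ and $d-a$, which have yet to be assigned to links. The flow gets between $(1+\eps)f$ and $2f$ candidates, and at most $3f/d$ for any one $a$. Here we use that $f>W/D^2$ is large.

Consider the legs of length $\lambda$ leaving exchange $y$. They are first legs of flows that start at $y$, or second legs of flows that end at $y+\lambda$. In both cases $\max(a,d-a)\ge\lambda$. So the demand for such links and their supply satisfy
\[
\text{demand}\le\frac{2(1+\eps)W}{Z\lambda}+2D,\qquad
\text{supply}=(T-1)N\nu(\lambda)\ge\frac{(T-1)W}{H\lambda}.
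\]
As $t\to\infty$, we have $2/Z\to1/\ln2$ and $(T-1)/H\to(1+3\eps)/\ln 2$. The supply therefore suffices. Assign these legs to distinct links by a random permutation of the links, independently for each $y$ and $\lambda$.

Each leg has two ends, and the boundary of each end is known in advance. Take ends of two different legs at the same boundary, the second leg having length $\lambda'$. Because the mesh is harmonic, the comb of the first end has on average at most $2q\nu(\lambda')$ other links of length $\lambda'$. Given the link of the first leg, each of them receives the second leg with probability at most $2/((T-1)N\nu(\lambda'))$. Hence
\begin{equation}\label{eq:collide}
\Pr[\text{the two ends share a comb}]\le\frac{4q}{tW}.
\end{equation}

A candidate has two \emph{outer} ends, next to exchanges $x$ and $z$, and two \emph{inner} ends. Its own four combs are distinct. Discard a candidate if any of its ends shares a comb with an outer end of another candidate. Also discard it if one of its inner ends shares a comb with an inner end of another candidate of equal or smaller span. The survivors use distinct combs.

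Fix a heavy flow $(x,z)$ of size $f$ and span $d$. We count the pairs of ends that could cause one of its candidates to be discarded. Each boundary has at most $4W$ outer ends, giving at most $2f\cdot4\cdot4W$ pairs of the first kind. A flow of span at most $d$ with an inner end at one of the boundaries $x+1,\dots,z$ starts at one of at most $2d$ exchanges. So there are at most $8dW$ such inner ends. Each shares its boundary with at most $6f/d$ inner ends of our flow. This makes at most $80fW$ pairs in all. By~\eqref{eq:collide}, the flow loses on average at most $320qf/t\le\eps f/2$ candidates.

The loss depends on permutations of at most $2DTN$ links in total. A transposition affects at most four combs, so it changes the loss by at most $8q$. Since $f>W/D^2$, (F4) shows that the loss exceeds $\eps f$ with probability at most $e^{-cW}$, where $c>0$ depends only on $q$ and $t$. There are at most $n$ heavy flows and $W\ge\log^2n$. So with positive probability every heavy flow keeps at least $f$ candidates.
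\end{proof}

Call exchange $y$ \emph{active} if $x\le y\le z$ for some heavy flow $(x,z)$ of its level. If exchange $y$ is inactive, no itinerary passes through it or uses a comb at boundary $y$.

\subsection{The Sorters}

Let $B$ be a block of level $\ell+2$, where $\ell_0\le\ell\le s-2$. Its \emph{window} is the block of level $\ell+2$ that comes two places before it. The bus of $B$ is at the start of the window, and the buses of its sub-blocks all come after the end. The sorter for $B$ reuses the level-$\ell$ combs at the $K^2$ boundaries in the window. Different sorters use different combs.

Imagine that links leaving the window wrapped around to its start. These combs would then form a mesh of width $M=K^2N$ that covers the level-$\ell$ mesh, and so is sparse. Apply Lemma~\ref{lem:sort} to it. The bus of $B$ feeds the front end, which feeds the first-layer combs in the window. For each color $c$, the last-layer outputs that $\psi$ colors $c$ feed the bus of the $c$th sub-block through a superconcentrator.

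To use the sorter, color each request on the bus by its sub-block. Each color appears at most $KW\le M/K$ times, so we can add dummy items to make the coloring balanced. Lemma~\ref{lem:sort} matches all but $2\eps M$ items. We must also give up the paths that wrap around, since those links don't really exist. Such paths start at one of the last $TD$ boundaries, so there are at most $TDN\le\eps M$ of them. We therefore put a repair network of capacity at least $3\eps M$ in parallel with the front end and the combs. By Lemma~\ref{lem:crude}, it costs $O(\eps tM)$ switches. The sorter now works without error, provided that no itinerary uses its combs.

In case one does, the window also contains a \emph{spare}. This is a lazy matcher of width $K^2W$, from the bus of $B$ to the buses of its sub-blocks. We say that it belongs to level $\ell$, and that it is \emph{active} if the window contains an active exchange of level $\ell$.

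\subsection{The Pool}

At each integer time we place $C$ permutation networks on $r$ wires, where $C$ depends only on $q$ and $t$. For each $i\le r$, a superconcentrator leads from the $i$th ingoing wires of all sockets at that time, of all levels, to the $i$th inputs of these networks. Mirror-image superconcentrators lead back to the outgoing wires. By setting all $2r$ superconcentrators alike, we can fill any $C$ of the sockets.

Call a socket active if its lazy matcher is. At each time we fill as many active sockets as we can, giving priority to lower levels.

\begin{lemma}\label{lem:pool}
If $C$ is large enough, every active lazy matcher satisfies the condition of Lemma~\ref{lem:lazy}(a).
\end{lemma}

\begin{proof}
Below, $C_1,C_2,C_3$ depend only on $q$ and $t$, and not on $C$. A heavy flow of level $\ell'$ activates at most $D+1$ exchanges and two spares. These have at most $C_1K^{\ell'}$ sockets, all within distance $2K^{\ell'+2}$ of the flow's inputs. The flow has more than $K^{\ell'}/D^2$ requests, so we can charge its sockets to its requests at a rate of at most $C_1D^2$ each.

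Now take an active lazy matcher of width $m$ and level $\ell$. It lies in an interval $I$ of length at most $K^2W$. The active sockets in $I$ of level at most $\ell$ are charged to requests whose inputs lie in an interval of length $5K^2W$. Each input has at most one request, so there are at most $C_2W$ such sockets. Hence at most $C_2W/C$ times in $I$ have more than $C$ of them. Only at those times can our matcher have unfilled sockets, and it has at most $C_3$ sockets at any one time. Since $m\ge W$, it is enough to take $C\ge C_2C_3kr$.
\end{proof}

\subsection{Routing the Requests}

We first check causality. Place each front end at the start of its window. Place the sorter's repair network and final superconcentrators just before the end of the window. Within one instant, put the buses first, then the front ends, then the combs in order of layer. The pool at a given time is fed only from earlier times and feeds only later ones. Every wire between parts then runs forward. So the network is acyclic, and $a_i$ can reach $b_j$ only if $i<j$.

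Given the requests, choose itineraries by Lemma~\ref{lem:delay} and fill sockets as in Lemma~\ref{lem:pool}. Then work down from level $s$ to level $\ell_0+1$, doing the following at each level.

\begin{enumerate}
\item Reserve cable wires for the light flows. On each bus, reserve wires for the flows ending there, avoiding those occupied from the level above.
\item At exchange $y$, give color $z-y$ to each input and output to be used by a flow ending at $z$. Every color appears equally often on the two sides. An active exchange can match these colors by Lemma~\ref{lem:pool}. An inactive one sees only light flows, hence at most $2W/D\le2m/k$ items, where $m$ is its width, and Lemma~\ref{lem:lazy}(b) applies. Requests with the same $z$ may trade routes, but each reaches the correct bus.
\item Pass the contents of each bus to the buses of its sub-blocks, through the spare if the spare is active and through the sorter otherwise. At level $\ell_0+1$, use the final permutation networks instead.
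\end{enumerate}

A sorter is used only when no itinerary touches its combs, so all the paths are disjoint. The network is therefore a router.

\subsection{Cost Analysis}

The following table gives the number of switches at one level, including those needed to join the parts. We use that $N\le(1+\eps)W$ for large $n$, and that $\log h\le\eps t$ for large $t$.

\begin{center}
\begin{tabular}{||l c||}
\hline
Part & Switches per level\\
\hline\hline
Combs, with entrances and exits & at most $(1+\eps)^2\,Tn$\\
Exchanges & $O(\eps tn)$\\
Front ends & $O(n\log h)$\\
Repair networks of sorters & $O(\eps tn)$\\
Spares, buses and final superconcentrators & $O(n)$\\
Connections from sockets to the pool & $O(\eps tn)$\\
\hline
Total & $(1+O(\eps))\,tn$\\
\hline
\end{tabular}
\end{center}

The row for the pool counts $O(1)$ switches per socket wire; a lazy matcher of width $m$ has $6m$ such wires. There are at most $s\le(\log n)/t$ levels, so these parts cost $(1+O(\eps))n\log n$ together.

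The remaining parts are paid for only once. The pool itself costs $O(Cnr\log r)$. The routers for short requests and the final permutation networks cost $O(n\log w)$, where $w\le tK^2\log^2n$. For fixed $q$ and $t$, both amounts are $o(n\log n)$. This completes the proofs of Theorems~\ref{thm:router}, \ref{thm:main} and~\ref{thm:uc}. \qed

\section{Future Work}

Our result is purely asymptotic. Several wirings are chosen by the probabilistic method, and the constants hidden in the $o(1)$ are enormous, so the construction of~\cite{liu} remains the better one at practical sizes. Is there an explicit router with $n\log n+O(n)$ switches, to match what is known for permutation networks?

Theorem~\ref{thm:main} determines the number of switches, but Theorem~\ref{thm:uc} doesn't determine the least number of gates in a universal circuit. A switch spends four gates on each program bit, and a universal circuit needn't be made of switches at all. We don't know how far the constant $4$ can be lowered. We also don't know whether it can be kept for circuits of unbounded fan-out without charging for copy gates.

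\end{document}
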